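# A short proof of the closed-point criterion for the real spectrum compactification of character varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burger, Iozzi, Parreau and Pozzetti identified the boundary points of the real spectrum compactification of a character variety with representations over non-Archimedean real closed fields. They proved that such a point is closed exactly when the action on an associated building-like space has no fixed point, and exactly when some word of length at most $2^n-1$ has positive translation length. We give a short elementary proof. It also replaces $2^n-1$ by $n$, which is optimal.

## 1. Setting and results

Let $k\subseteq\mathbb R$ be a real closed field. The letters $\mathbb F,\mathbb L$ denote real closed fields containing $k$, and field isomorphisms fix $k$. *Transfer* means the Tarski–Seidenberg principle [BCR, Ch. 5].

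Let $\mathbf G\le \mathrm{SL}_n$ be a connected semisimple $k$-group that is stable under transposition. Let $G$ be a semialgebraic group with $\mathbf G(k)^\circ\le G\le \mathbf G(k)$, and put $K=G\cap \mathrm O(n)$. Let $\Gamma$ be a group with a finite nonempty generating set $F$.

We identify a representation $\rho:\Gamma\to G(\mathbb F)$ with the tuple $(\rho(s))_{s\in F}$. It is *reductive* if it is completely reducible on $\mathbb F^n$, which is a first-order condition. For a vector, matrix or finite family of matrices $A$, let $\|A\|\in\mathbb F$ be the square root of the sum of the squares of its entries.

We first recall the three objects that appear in the theorems.

### The character variety

Let $M$ be the closed semialgebraic set of representations $\rho$ with $\|\rho\|\le\|g^{-1}\rho g\|$ for all $g\in G$. Let $p=(p_1,\dots,p_l)$ generate the $k$-algebra of $K$-invariant polynomials on $F$-tuples of matrices. The character variety is, by definition, the semialgebraic set $\Xi=p(M)$. This is the construction of Richardson and Slodowy [RS], and it rests on the following fact.

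> **(RS)** A representation is reductive if and only if it is $G$-conjugate to a point of $M$. Two points of $M$ are $G$-conjugate if and only if they have the same image under $p$.

This holds over $\mathbb R$, hence over every $\mathbb F$ by transfer. So $p|_M$ extends to a semialgebraic map $P$, defined over $k$, from the reductive representations onto $\Xi$. Over every $\mathbb F$, its fibres are the $G(\mathbb F)$-conjugacy classes.

Since $\|\rho\|^2$ is $K$-invariant, it is a polynomial over $k$ in $p(\rho)$. In particular $p$ is proper and $\Xi$ is closed.

### The real spectrum

For $x\in\mathbb F^l$ put
$$\alpha_x=\{q\in k[X_1,\dots,X_l]: q(x)\ge0\}.$$
Let $k\langle x\rangle$ be the real closure of $k(x)$ in $\mathbb F$. The compactification $\Xi^{\rm RSp}$ is the subspace of the real spectrum of $k[X_1,\dots,X_l]$ formed by all $\alpha_x$ with $x\in\Xi(\mathbb F)$, as $\mathbb F$ varies. Its *boundary* is the complement of $\{\alpha_x:x\in\Xi(\mathbb R)\}$. We use three textbook facts [BCR, §§7.1–7.2].

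- **(S1)** $\alpha_x=\alpha_y$ if and only if some isomorphism $k\langle x\rangle\to k\langle y\rangle$ sends $x$ to $y$.
- **(S2)** $\beta$ lies in the closure of $\{\alpha\}$ if and only if $\alpha\subseteq\beta$.
- **(S3)** Since $\Xi$ is closed, $\Xi^{\rm RSp}$ is closed in the real spectrum.

### The metric shadow

Call $\mathbb F$ *valued* if it is given a nontrivial ultrametric absolute value $|\cdot|:\mathbb F\to\mathbb R_{\ge0}$ that is nondecreasing on $\mathbb F_{\ge0}$. Every non-Archimedean $\mathbb F$ of finite transcendence degree over $k$ has one, unique up to a power [Bru, §5].

Such an absolute value is trivial on $k$. Put $\mathcal O=\{a:|a|\le1\}$ and $\mathfrak m=\{a:|a|<1\}$. The residue field $\mathcal O/\mathfrak m$ is ordered, and reduction preserves $\le$.

Write $|A|\in\mathbb R$ for the largest absolute value of an entry of $A$. Then
$$|AB|\le|A|\,|B|,\qquad \big|\,\|A\|\,\big|=|A|. \tag{1}$$
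Let $o$ be the base point of $\mathcal X(\mathbb F)=G(\mathbb F)/K(\mathbb F)$. By (1),
$$d(go,ho)=\log|g^{-1}h|+\log|h^{-1}g|$$
is an invariant pseudometric on $\mathcal X(\mathbb F)$. Its metric quotient is the *metric shadow* $\mathcal B$. If $\det b=1$, then $1\le|b^{-1}|\le|b|^{n-1}$. Hence
$$\log|g^{-1}ag|\ \le\ d(go,ago)\ \le\ n\log|g^{-1}ag|\qquad(a,g\in G(\mathbb F)). \tag{2}$$
The *translation length* of $a$ is $\ell(a)=\inf_{x\in\mathcal B}d(x,ax)$. The infimum over the completion $\overline{\mathcal B}$ is the same.

In [BIPP] the distance is a Weyl-invariant norm of the vector $(\log|\sigma_i|)_i$, where the $\sigma_i\in\mathbb F$ are the singular values of $g^{-1}h$. Orthogonal matrices lie in $\mathrm{GL}_n(\mathcal O)$, so our $d$ is the case of the norm $\max-\min$. Other norms give bi-Lipschitz equivalent metrics, so the choice does not affect Theorem 2.

### The theorems

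For $\rho:\Gamma\to G(\mathbb F)$, the field $\mathbb F$ is *minimal* if $\rho$ cannot be $G(\mathbb F)$-conjugated into $G(\mathbb L)$ with $\mathbb L\subsetneq\mathbb F$. Two pairs $(\rho_1,\mathbb F_1)$ and $(\rho_2,\mathbb F_2)$ are *equivalent* if an isomorphism $\mathbb F_1\to\mathbb F_2$ carries $\rho_1$ to a $G(\mathbb F_2)$-conjugate of $\rho_2$.

**Theorem 1.** *The map $(\rho,\mathbb F)\mapsto\alpha_{P(\rho)}$ is a bijection from the equivalence classes of pairs with $\rho$ reductive and $\mathbb F$ minimal and non-Archimedean onto the boundary of $\Xi^{\rm RSp}$. Every such $\mathbb F$ has finite transcendence degree over $k$.*

**Theorem 2.** *For such a pair $(\rho,\mathbb F)$, the following are equivalent.*

- *(a) The point $\alpha_{P(\rho)}$ is closed.*
- *(b) $\rho(\Gamma)$ has no fixed point in $\mathcal B$.*
- *(c) $\ell(\rho(\eta))>0$ for some product $\eta$ of at most $n$ elements of $F$.*
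- *(d) $\ell(\rho(\eta))>0$ for some $\eta\in\Gamma$.*

These are Theorems 1.1 and 1.2 of [BIPP], announced in [BIPP0], except that the bound there is $2^n-1$. That condition lies between (c) and (d), so Theorem 2 contains the original statement.

The difficult implication, (b)⇒(c), comes from the following inequality. It needs neither reductivity nor minimality.

**Theorem 3.** *Let $\mathbb F$ be valued and let $S\subset G(\mathbb F)$ be finite and nonempty. There are a point $x\in\mathcal B$ and a product $u$ of at most $n$ elements of $S$ such that*
$$\max_{s\in S}d(x,sx)\le n^2\,\ell(u).$$

### Previous work

The only earlier proof of Theorem 2 that I know is in [BIPP]. It has two main parts.

1. It bounds minimal vectors by traces of words. This uses complex geometric invariant theory and Procesi's theorem on matrix invariants, which is the source of the bound $2^n-1$.
2. It converts traces into translation lengths through the Jordan projection over $\mathbb F$. This uses the CAT(0) geometry of $\overline{\mathcal B}$, which is obtained by embedding $\mathbb F$ in a Robinson field and passing to an asymptotic cone.

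Theorem 3 has several relatives. Fixed point theorems for groups all of whose elements are elliptic are proved in [Par] and [Sch]. Bounds on word length appear in Bochi's inequality [Boc] and, for buildings over local fields, in [BF]. For matrices over a complete algebraically closed ultrametric field, Breuillard [Bre, Thm. 7] computes the joint spectral radius from words of length at most $2n\log_2n+4n-4$, using Shitov's theorem [Shi]. This is the best earlier bound that I know.

### What is new

We replace both parts of the original proof by a direct argument: conjugate $S$ to minimize $|S|$, rescale, reduce modulo $\mathfrak m$, and take a short non-nilpotent word. No traces or Jordan decompositions occur, and we use nothing about $\mathcal B$ beyond (2). The optimal bound $n$ in Theorem 2 also appears to be new.

The three lemmas of §2 are proved here, and their ideas have the following sources.

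- Lemma 1 is Shestakov's conjecture, proved by Ufnarovskii [Ufn]. Our proof is a version of the method of extremal infinite words [BBL].
- Lemma 2 uses a lattice form of the Rota–Strang extremal norm, in the spirit of [Bre].
- Lemma 3 is the standard projection argument in the real symmetric space, which [BIPP] also uses.

The formal deductions in §3 streamline those of [BIPP].

## 2. Proof of Theorem 3

**Lemma 1.** *Let $S$ be a finite set of $n\times n$ matrices over any field, with nonzero products of every length. Then some product of length between $1$ and $n$ is not nilpotent.*

*Proof.* Order $S$, and order the infinite words $W=s_1s_2\cdots\in S^{\mathbb N}$ lexicographically. Say that a row vector $v$ *survives* $W$ if $vs_1\cdots s_m\neq0$ for all $m$. By König's lemma some infinite word has all its prefixes nonzero, so some standard basis vector survives it.

The words that $v$ survives form a closed subset of $S^{\mathbb N}$. When this set is nonempty, it has a largest element $\omega(v)$, found letter by letter. Let $\Omega\ne\emptyset$ be the set of values of $\omega$.

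*The set $\Omega$ has at most $n$ elements.* Suppose that $\omega(v_1)<\dots<\omega(v_j)$. A long prefix of $\omega(v_j)$ kills $v_1,\dots,v_{j-1}$ but not $v_j$, so $v_j$ is not in their span. Thus vectors with distinct values of $\omega$ are linearly independent.

*The set $\Omega$ is shift-invariant.* The vector $vs$ survives $W$ exactly when $v$ survives $sW$. Hence $\omega(v)=sW$ implies $\omega(vs)=W$.

The shift therefore has a periodic point in $\Omega$ of period at most $n$. That is, $\omega(v)=uuu\cdots$ for some $v$ and some word $u$ of length between $1$ and $n$. Then $vu^m\ne0$ for all $m$. ∎

**Lemma 2.** *Let $\mathbb F$ be valued and let $S\subset \mathrm{SL}_n(\mathbb F)$ be finite and nonempty. There are $h\in \mathrm{GL}_n(\mathbb F)$ and a product $u$ of at most $n$ elements of $S$ such that*
$$|h^{-1}u^mh|\ge|h^{-1}Sh|^m\qquad\text{for all }m\ge1.$$

*Proof.* The set $\{\|h^{-1}Sh\|:h\in\mathrm{GL}_n(\mathbb F)\}\subseteq\mathbb F_{\ge0}$ is semialgebraic. It is therefore a finite union of points and intervals, and has an infimum $\mu\in\mathbb F$. After conjugating, assume that $\|S\|\le\mu+1$. We prove the lemma with $h=I$.

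Put $r=|S|\ge1$. Every conjugate $S'$ of $S$ satisfies $\|S\|\le\|S'\|+1$. By (1),
$$r\le\max(|S'|,1)=|S'|. \tag{3}$$

Fix $N\ge1$, and write $S^N$ for the set of products of length $N$. Choose $t>0$ in $\mathbb F$ with $t^N=\max_{w\in S^N}\|w\|$. Then $t^{-N}S^N$ has entries in $\mathcal O$, so the $\mathcal O$-module
$$\Lambda=\sum_{i=0}^{N-1}\ \sum_{w\in S^i}t^{-i}w\,\mathcal O^n$$
is mapped into itself by $t^{-1}S$. It contains $\mathcal O^n$. It is finitely generated and torsion-free over a valuation ring, hence free. So $\Lambda=b\,\mathcal O^n$ with $b\in\mathrm{GL}_n(\mathbb F)$, and $|b^{-1}Sb|\le|t|$. By (3), $|t|\ge r$. Thus some $w\in S^N$ has $|w|\ge r^N$.

Now reduce the matrices $s/\|S\|$, for $s\in S$, modulo $\mathfrak m$. A word of length $N$ in the reductions is nonzero exactly when the corresponding $w\in S^N$ has $|w|\ge r^N$. We have shown that such words exist for every $N$. Lemma 1 therefore gives $u\in S^j$, with $1\le j\le n$, such that $|u^m|\ge r^{jm}\ge r^m$ for all $m$. ∎

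**Lemma 3.** *Let $\mathbb F$ be valued. For every $h\in\mathrm{GL}_n(\mathbb F)$ there is $g\in G(\mathbb F)$ such that*
$$|g^{-1}ag|\le|h^{-1}ah|^n\qquad\text{for all }a\in G(\mathbb F).$$

*Proof.* By (1), it suffices to prove the statement with the inequality
$$\|g^{-1}ag\|\le n\,\|h^{-1}ah\|^n.$$
That statement is first-order, so by transfer we may prove it over $\mathbb R$.

Let $\mathcal P$ be the space of positive definite real matrices, with the action $a\cdot Q=aQa^{\mathsf T}$. Normalize its invariant Riemannian metric by
$$\delta(I,b\cdot I)^2=\sum_i x_i^2,$$
where $x_1\ge\dots\ge x_n$ are the logarithms of the singular values of $b$. If $\det b=1$, then $\sum x_i=0$, so
$$x_1^2\le\sum x_i^2\le\sum(x_1-x_i)^2\le\Big(\sum(x_1-x_i)\Big)^2=n^2x_1^2.$$
Since $e^{x_1}\le\|b\|\le ne^{x_1}$, this gives
$$\log(\|b\|/n)\le\delta(I,b\cdot I)\le n\log\|b\|. \tag{4}$$

The space $\mathcal P$ is complete and CAT(0), and the orbit $\mathcal X(\mathbb R)=G(\mathbb R)\cdot I$ is closed and convex [BH, II.10.39, II.10.58]. So the nearest-point projection onto this orbit is $1$-Lipschitz [BH, II.2.4] and commutes with $G(\mathbb R)$. Let $g\cdot I$, with $g\in G(\mathbb R)$, be the projection of $h\cdot I$. Then for all $a\in G(\mathbb R)$,
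$$\delta(g\cdot I,ag\cdot I)\le\delta(h\cdot I,ah\cdot I).$$
Now apply (4) to $b=g^{-1}ag$ and to $b=h^{-1}ah$. ∎

**Proof of Theorem 3.** Take $h$ and $u$ from Lemma 2, and then $g$ from Lemma 3. Put $r=|h^{-1}Sh|$ and $x=go$. By (2), for every $s\in S$,
$$d(x,sx)\le n\log|g^{-1}sg|\le n^2\log r.$$
On the other hand, let $y=bo$ be any point of $\mathcal B$. By (2), (1) and Lemma 2,
$$m\,d(y,uy)\ \ge\ d(y,u^my)\ \ge\ \log|b^{-1}u^mb|\ \ge\ m\log r-\log\big(|h^{-1}b|\,|b^{-1}h|\big).$$
Dividing by $m$ and letting $m\to\infty$ gives $d(y,uy)\ge\log r$. Hence $\ell(u)\ge\log r$. ∎

## 3. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Let $\rho:\Gamma\to G(\mathbb F)$ be reductive, put $x=P(\rho)$, and let $\mathbb L\subseteq\mathbb F$.

If $\rho$ is conjugate to a representation $\rho'$ over $\mathbb L$, then $x=P(\rho')\in\mathbb L^l$. Conversely, if $x\in\mathbb L^l$, then $x\in\Xi(\mathbb L)$. So $x=P(\rho')$ for some $\rho'$ over $\mathbb L$, and $\rho'$ is conjugate to $\rho$. Therefore
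$$\mathbb F\text{ is minimal}\iff\mathbb F=k\langle P(\rho)\rangle. \tag{5}$$
In particular, a minimal field has transcendence degree at most $l$.

Every $x\in\Xi(\mathbb F)$ lies in $\Xi(k\langle x\rangle)$, so by (5) the point $\alpha_x$ comes from a pair with minimal field. By (S1) and (5), two such pairs give the same point exactly when an isomorphism $\iota:\mathbb F_1\to\mathbb F_2$ sends $P(\rho_1)$ to $P(\rho_2)$. Since $\iota(P(\rho_1))=P(\iota\circ\rho_1)$, this means that the pairs are equivalent.

Finally, by (S1), $\alpha_x$ comes from $\Xi(\mathbb R)$ exactly when $k\langle x\rangle$ embeds in $\mathbb R$, that is, when it is Archimedean. ∎

**Proof of Theorem 2.** Conjugate $\rho$ into $M(\mathbb F)$ and put $x=p(\rho)$. By (5), $\mathbb F=k\langle x\rangle$.

*Step 1: $\alpha_x$ is closed if and only if $|x|>1$.*

Suppose that $|x_i|>1$ for some $i$, and that $\alpha_x\subseteq\alpha_y$. If $q(x)<0$, then $x_i^{2N}q(x)\le-1$ for large $N$. Hence $y_i^{2N}q(y)\le-1$, and so $q(y)<0$. Thus $\alpha_y=\alpha_x$, and $\alpha_x$ is closed by (S2).

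Suppose instead that $|x|\le1$, and let $\bar x$ be the reduction of $x$ modulo $\mathfrak m$. Then $\alpha_x\subseteq\alpha_{\bar x}$, so $\alpha_{\bar x}\in\Xi^{\rm RSp}$ by (S2) and (S3). Some polynomial $q$ over $k$ has $0<|q(x)|<1$. Otherwise the absolute value would be trivial on $k(x)$, and hence on its algebraic extension $\mathbb F$. Choose the sign of $q$ so that $q(x)<0$. Then $q\in\alpha_{\bar x}\setminus\alpha_x$, so $\alpha_x$ is not closed.

*Step 2: (a)⇔(b).* We have
$$|x|\le1\iff|\rho|\le1\iff|g^{-1}\rho g|\le1\ \text{ for some }g\in G(\mathbb F).$$
The first equivalence holds because $x$ is a polynomial in $\rho$ and $\|\rho\|^2$ is a polynomial in $x$, both over $k\subset\mathcal O$. The second holds because $\|\rho\|\le\|g^{-1}\rho g\|$. By (2), the last condition says that $\rho(\Gamma)$ fixes some point $go\in\mathcal B$. Step 1 now gives (a)⇔(b).

*Step 3: (b)⇒(c)⇒(d)⇒(b).* If (c) fails, then Theorem 3 with $S=\rho(F)$ gives a point of $\mathcal B$ fixed by every generator. So (b) implies (c). The other two implications are immediate. ∎

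## 4. Two complements

Neither of these is needed for the proofs above.

### The bound $n$ is optimal

Let $G=\mathrm{SL}_n$ with $n\ge2$. Let $\mathbb F$ be the real closure of $k(t)$, with $t$ positive and infinitely large. Define
$$s_i:\ e_i\mapsto e_{i+1},\quad e_{i+1}\mapsto-e_i\quad(i<n),\qquad\quad s_n:\ e_n\mapsto te_1,\quad e_1\mapsto-t^{-1}e_n,$$
with all other basis vectors fixed. These are lifts of the standard generators of the affine Weyl group. They define a representation $\rho$ of the free group of rank $n$.

The image of $\rho$ has a diagonal subgroup of finite index, so $\rho$ is reductive. The product $u=s_n\cdots s_1$ satisfies $ue_1=te_1$. Hence $\ell(u)\ge\log|t|>0$ by (2). Also, any real closed subfield over which a conjugate of $\rho$ is defined contains the eigenvalue $t$, so $\mathbb F$ is minimal. Thus $(\rho,\mathbb F)$ is a closed boundary point.

For $1\le i\le n$, let $h_i=t^{-i/n}\operatorname{diag}(t,\dots,t,1,\dots,1)\in\mathrm{SL}_n(\mathbb F)$, with $i$ entries equal to $t$. For $j\ne i$, the matrix $h_i^{-1}s_jh_i$ is a signed permutation matrix, so $s_j$ fixes $h_io$. Every word of length less than $n$ in the $s_j^{\pm1}$ omits some index $i$. It therefore has translation length zero.

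### Non-evanescence

Inequality (2) also gives a short proof of [BIPP, Thm. 1.3], the result behind the existence of equivariant harmonic maps. The original proof uses two successive ultralimits.

**Proposition 4.** *Let $Z\subseteq\Xi$ be closed and semialgebraic over $k$, for example a union of components. Suppose that no reductive representation with class in $Z(\mathbb R)$ fixes a point at infinity of $\mathcal X(\mathbb R)$. Then there is a constant $C$ such that, for every valued $\mathbb F$ and every $\rho\in M(\mathbb F)$ with $p(\rho)\in Z(\mathbb F)$,*
$$d(o,x)\le C\max_{s\in F}d(x,\rho(s)x)\qquad\text{for all }x\in\overline{\mathcal B}.$$
*In particular the displacement function has bounded sublevel sets, that is, the action is non-evanescent.*

*Proof.* Put $T=M\cap p^{-1}(Z)$, a closed semialgebraic set. For real $r\ge1$ let
$$\varphi(r)=\sup\{\|g\|:\ g\in G(\mathbb R),\ \|g^{-1}\rho g\|\le r\text{ for some }\rho\in T(\mathbb R)\},$$
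with $\sup\emptyset=0$.

We claim that $\varphi(r)$ is finite. Otherwise there are such pairs $(g_i,\rho_i)$ with $\|g_i\|\to\infty$. Since $\rho_i\in M(\mathbb R)$, we have $\|\rho_i\|\le r$. Along a subsequence, $\rho_i\to\rho\in T(\mathbb R)$ and the segments $[I,g_i\cdot I]$ converge to a geodesic ray. By (4), each $\rho_i(s)$ moves both endpoints of the segment by at most $n\log r$. By convexity [BH, II.2.2], the same bound holds along the segment. So $\rho$ fixes the endpoint of the ray, a contradiction.

The function $\varphi$ is semialgebraic and nondecreasing, so $\varphi(r)\le Nr^N$ for some integer $N\ge1$ [BCR, 2.6.1]. Thus
$$\|g\|\le N\|g^{-1}\rho g\|^N\qquad(g\in G,\ \rho\in T)$$
over $\mathbb R$, and by transfer over $\mathbb F$. By (1), $|g|\le|g^{-1}\rho g|^N$. By (2), the stated inequality holds on $\mathcal B$ with $C=nN$. It extends to $\overline{\mathcal B}$ by continuity. ∎
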